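\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\EB}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Quasi-greedy systems of exponentials]{Quasi-greedy systems of exponentials, localization and Riesz bases}
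\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{41A65, 42C15, 42C30, 46B15.}
\keywords{thresholding greedy algorithm, quasi-greedy bases, nonharmonic Fourier series, Riesz bases, Gabor systems.}

\begin{document}

\begin{abstract}
We prove that a quasi-greedy system of exponentials in $L_2$ of an interval, with arbitrary complex frequencies, is a Riesz sequence, and that $L_p$ has no quasi-greedy basis of exponentials if $p\neq 2$. The first result comes from a general principle for Hilbert spaces, which we also apply to exponentials on polytopes and to Gabor and wavelet systems over arbitrary sets.
\end{abstract}

\maketitle

\section{Introduction and background}

The Thresholding Greedy Algorithm (TGA) sums the expansion of a vector with respect to a normalized basis in decreasing order of the moduli of the coefficients. Konyagin and Temlyakov \cite{KT} called a basis \emph{quasi-greedy} if the resulting series always converges to the vector, and Wojtaszczyk \cite{Wo} showed that this amounts to the uniform boundedness of its partial sums. Unconditional bases have this property, but they are not the only ones, even in Hilbert space (see \cite{Wo}, \cite{DKK}, \cite{AADK}). The conditional examples in Hilbert space are built for the purpose, so one would like to know whether they can also be found among the systems of classical analysis.

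For systems indexed by a lattice, the answer is negative. Temlyakov \cite{Tem} and C\'ordoba and Fern\'andez \cite{CF} proved that the trigonometric system is not quasi-greedy in $L_p$ for $p\neq2$. Nielsen \cite{Nie} proved that it is a quasi-greedy basis of a weighted $L_p$ space only if $p=2$ and it is a Riesz basis, and Nielsen and \v{S}iki\'c \cite{NS} obtained the corresponding result for integer translates. These theorems use the group structure of the index set, which allows one to test the algorithm on kernels of Dirichlet type centered at any point.

That structure is lost for nonharmonic Fourier series, that is, for expansions in a system $(e^{i\lambda t})_{\lambda\in\Lambda}$ on an interval, where $\Lambda\subset\CC$ is arbitrary. The sets $\Lambda$ that give Riesz bases of $L_2$ were described by Pavlov \cite{Pav}, Hru\v{s}\v{c}\"ev, Nikol'skii and Pavlov \cite{HNP} and Minkin \cite{Min}. It was a long-standing problem whether every Schauder basis of exponentials is a Riesz basis (see \cite{You}), and Semenov \cite{Sem} has recently shown that this is not so. Thus, a nonharmonic Fourier series may converge conditionally when it is summed in a fixed order. To our knowledge, it has remained open whether the same can happen when it is summed in the greedy order.

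The main goal of this paper is to settle this question. We prove that every quasi-greedy system of exponentials in $L_2$ of an interval, complete or not, is a Riesz sequence (Theorem~\ref{thmL2}), and that no complete system of exponentials is quasi-greedy in $L_p$ for $1\le p<\infty$, $p\neq 2$ (Theorem~\ref{thmLp}). There is no restriction on the frequencies, and both results hold for the larger class of truncation quasi-greedy systems. Hence, the TGA converges exactly for the bases described in \cite{Pav}, \cite{HNP} and \cite{Min}.

The proof for $p=2$ rests on a fact that does not involve exponentials: a quasi-greedy system in a Hilbert space whose Gram matrix is bounded on $\ell_p$ for some $p\neq2$ is a Riesz sequence (Theorem~\ref{thmGram}). Quasi-greediness gives a lower $\ell_2$ estimate for coefficients of comparable size. To pass to arbitrary coefficients, we cut them off smoothly according to the logarithm of their modulus, and we average over the position of the cut-off. Two of the ingredients are classical. We differentiate the Riesz--Thorin family of a vector, as in the commutator theorem of Rochberg and Weiss \cite{RW}, and our averaging inequality is a variant of the IMS localization formula \cite[Chapter 3]{CFKS}. For related results on the stability of lower bounds along a scale of spaces, see \cite{Shn} and \cite{ABK}.

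Section~\ref{secsetting} contains our notation and the known facts that we need. The main results are proved in Section~\ref{secmain}, and in Section~\ref{secremarks} we consider other classical systems. For background on greedy approximation, see \cite{AABW} or \cite[Chapter 10]{AK}.

\section{General setting and notation}\label{secsetting}

All spaces are complex. We write $\XX$ for a Banach space and $\HH$ for a Hilbert space, whose inner product is linear in the first variable. The letters $c$ and $C$ stand for positive constants that may change from line to line, and $p'$ is the exponent conjugate to $p$. The Fourier transform is $\widehat f(\xi)=\int f(t)e^{-i\xi\cdot t}\,dt$.

\subsection{Sequences}
Let $\cN$ be a countable set. Unless otherwise stated, $a=(a_n)_{n\in\cN}$ and $b=(b_n)_{n\in\cN}$ are finitely supported scalar sequences.
\begin{itemize}
\item $\abs{A}$ is the cardinality of a set $A\subset \cN$, and $\chi_A$ is its characteristic function.
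\item For $t>0$, $A(a,t):=\{n\in\cN:\abs{a_n}\ge t\}$.
\item $\norm{a}_p$ is the $\ell_p$ norm, and $\norm{a}_{2,\infty}:=\sup_{t>0}t\abs{A(a,t)}^{1/2}$.
\item $\varepsilon(a):=(a_n/\abs{a_n})_{n\in\supp(a)}$.
\item Given positive numbers $w=(w_n)_{n\in\cN}$ and $1\le p<\infty$,
\[
\norm{a}_{p,w}:=\Big(\sum_{n\in\cN}\abs{a_n}^pw_n^{2-p}\Big)^{1/p}\qquad\text{and}\qquad \norm{a}_{\infty,w}:=\sup_{n\in\cN}\frac{\abs{a_n}}{w_n}.
\]
\end{itemize}

\subsection{Systems}
A \emph{system} in $\XX$ is a family $\XB=(x_n)_{n\in\cN}$ such that $0<\inf_n\norm{x_n}\le\sup_n\norm{x_n}<\infty$. We set
\[
Ta:=\sum_{n\in\cN}a_nx_n .
\]
For a finite set $A\subset\cN$ and unimodular scalars $\varepsilon=(\varepsilon_n)$, we write
\[
\Ind_{\varepsilon,A}:=\sum_{n\in A}\varepsilon_nx_n\qquad\text{and}\qquad \rho(A):=\Big(2^{-\abs{A}}\sum_{\varepsilon\in\{-1,1\}^A}\norm{\Ind_{\varepsilon,A}}^2\Big)^{1/2}.
\]
We say that $\XB$ is
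\begin{itemize}
\item \emph{complete} if its linear span is dense in $\XX$.
\item \emph{uniformly minimal} if $\norm{a}_\infty\le C\norm{Ta}$ for all $a$. In this case, the biorthogonal functionals $x_n^*$ are uniformly bounded on the closed span of $\XB$.
\item a \emph{Riesz sequence} if $c\norm{a}_2\le\norm{Ta}\le C\norm{a}_2$ for all $a$, and a \emph{Riesz basis} if it is also complete.
\end{itemize}

\subsection{Greedy-like properties}
Given $K\ge1$, a system $\XB$ is
\begin{itemize}
\item \emph{$K$-quasi-greedy} if $\norm{T(a\chi_{A(a,t)})}\le K\norm{Ta}$ for all $a$ and all $t>0$.
\item \emph{$K$-truncation quasi-greedy} if $t\norm{\Ind_{\varepsilon(a),A(a,t)}}\le K\norm{Ta}$ for all $a$ and all $t>0$.
\end{itemize}
We drop $K$ when its value is irrelevant. These are the usual definitions, since ties between coefficients can be broken by small perturbations. Riesz sequences are clearly quasi-greedy. The following facts are known (see \cite{Wo}, \cite{DKKT}, \cite{AABW}), and we include their short proofs.

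\begin{lemma}\label{lemmaknown}
A $K$-quasi-greedy system is $2K$-truncation quasi-greedy. If $\XB$ is $K$-truncation quasi-greedy, then the following hold.
\begin{enumerate}[\rm (i)]
\item\label{kUM} $\XB$ is uniformly minimal.
\item\label{kUCC} $(4K)^{-1}\rho(A)\le\norm{\Ind_{\varepsilon,A}}\le4K\rho(A)$ for all $A$ and $\varepsilon$.
\item\label{kW} If $\XX$ is a Hilbert space, or an $L_p$ space with $1\le p\le 2$, there is $W>0$ such that
\begin{equation}\label{eqW}
\norm{a}_{2,\infty}\le W\norm{Ta}\qquad\forall a.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from the identity
\[
t\,\Ind_{\varepsilon(a),A(a,t)}=T(a\chi_{A(a,t)})-\int_t^\infty T(a\chi_{A(a,s)})\,\frac{t}{s^2}\,ds .
\]
Now let $\XB$ be $K$-truncation quasi-greedy, and let $B\subset A$. We apply the definition to $\varepsilon(\chi_B+s\chi_{A\setminus B})$, with $t=1$ and $0<s<1$, and we let $s\to1$ to get
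\begin{equation}\label{eqsub}
\norm{\Ind_{\varepsilon,B}}\le K\norm{\Ind_{\varepsilon,A}}.
\end{equation}
Taking $t=\abs{a_n}$, $A=A(a,t)$ and $B=\{n\}$, we obtain $\abs{a_n}\norm{x_n}\le K^2\norm{Ta}$, which is \ref{kUM}. Every element of $[0,1]^A$ is a convex combination of characteristic functions. Splitting scalars into the positive and negative parts of their real and imaginary parts, we infer from \eqref{eqsub} that $\norm{\Ind_{\varepsilon',A}}\le4K\norm{\Ind_{\varepsilon,A}}$ for all $\varepsilon$ and $\varepsilon'$. Averaging gives \ref{kUCC}. Finally, the spaces in \ref{kW} have cotype $2$, so $\rho(A)\ge c\abs{A}^{1/2}$, and \eqref{eqW} follows from \ref{kUCC}.
\end{proof}

\subsection{Exponentials}
An affine change of variable reduces any bounded interval to $I:=(-1,1)$. For a countable set $\Lambda\subset\CC$ and $1\le p<\infty$, we let $\EB_p(\Lambda):=(e_\lambda)_{\lambda\in\Lambda}$ be the system in $L_p(I)$ given by
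\[
e_\lambda(t):=\frac{e^{i\lambda t}}{\norm{e^{i\lambda\,\cdot}}_{L_p(I)}} .
\]
For $\mu$ in the upper half-plane $\CC_+$, we set $h_\mu(s):=(2\im\mu)^{1/2}e^{i\mu s}$, which is a unit vector of $L_2(0,\infty)$. We will use the following form of the theorems of Carleson \cite{Car} and Shapiro and Shields \cite{SS} (see \cite{HNP} and \cite[Chapters II and VII]{Gar}).

\begin{theorem}\label{thmCarleson}
Let $\Gamma\subset\CC_+$. If $(h_\mu)_{\mu\in\Gamma}$ is uniformly minimal in $L_2(0,\infty)$, then it is a Riesz sequence, and for each $1\le r<\infty$,
\[
\sum_{\mu\in\Gamma}\im\mu\,\abs{F(\mu)}^r\le C\norm{F}_{H^r(\CC_+)}^r\qquad\forall F\in H^r(\CC_+).
\]
\end{theorem}

\section{Main results}\label{secmain}

We begin with the inequality behind all of our results in Hilbert spaces. The weights in the statement will only be needed for frequencies with unbounded imaginary parts.

\begin{lemma}\label{lemmakey}
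Let $\XB$ be a system in $\HH$, $w=(w_n)_{n\in\cN}$ a family of positive numbers, $1\le p<2$ and $\theta:=2/p-1$. Suppose that
\begin{equation}\label{eqGram}
\abs{\langle Ta,Tb\rangle}\le M\norm{a}_{p,w}\norm{b}_{p',w}\qquad\forall a,b.
\end{equation}
Then $\norm{Ta}^2\le M\norm{a}_2^2$ for all $a$. If \eqref{eqW} also holds and $\cN_0:=\{n\in\cN:w_n=1\}$, then for all $a$ and all $L\ge3$,
\begin{equation}\label{eqkey}
\norm{a\chi_{\cN_0}}_2^2\le e^2W^2\Big(L\norm{Ta}^2+\frac{2M}{\theta^2L}\norm{a}_2^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\norm{a}_2=1$. All indices below run over $\supp(a)$. Let $u_n:=\log(\abs{a_n}/w_n)$, and for $z\in\CC$ set $a^z:=(a_ne^{zu_n})_n$ and
\[
F(z):=\langle Ta^z,Ta^{-\bar z}\rangle=\sum_{n,m}a_n\overline{a_m}\,e^{z(u_n-u_m)}\langle x_n,x_m\rangle .
\]
The function $F$ is entire and bounded on vertical strips, and $F(it)=\norm{Ta^{it}}^2$ for $t\in\RR$.

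If $\re z=\theta$, then $\abs{a^z_n}=\abs{a_n}^{1+\theta}w_n^{-\theta}$ and $\abs{a^{-\bar z}_n}=\abs{a_n}^{1-\theta}w_n^{\theta}$. Since $1+\theta=2/p$ and $1-\theta=2/p'$, we have
\[
\norm{a^z}_{p,w}=\norm{a^{-\bar z}}_{p',w}=1,
\]
so $\abs{F(z)}\le M$ by \eqref{eqGram}. The same bound holds for $\re z=-\theta$, because $F(-\bar z)=\overline{F(z)}$. By the three lines theorem, $\abs{F}\le M$ on the strip $\abs{\re z}\le\theta$. In particular, $\norm{Ta}^2=F(0)\le M$, which is the first assertion. By Cauchy's estimates, $\abs{F''(it)}\le2M/\theta^2$ for all real $t$. Hence, Taylor's formula gives
\begin{equation}\label{eqTaylor}
\frac{F(it)+F(-it)}{2}\le\norm{Ta}^2+\frac{M}{\theta^2}\,t^2\qquad\forall t\in\RR.
\end{equation}

Let $\psi:\RR\to[0,1]$ be the continuous function that equals $1$ on $[0,1]$, vanishes outside $[-L,1+L]$, and is affine on the two remaining intervals. Then
\[
\int\psi^2=1+\frac{2L}{3}\le L\qquad\text{and}\qquad\int(\psi')^2=\frac{2}{L}.
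\]
For $s\in\RR$, define $b^{(s)}:=(a_n\psi(u_n-s))_n$. By Plancherel's theorem,
\[
\int\psi(u_n-s)\psi(u_m-s)\,ds=\frac{1}{2\pi}\int\big|\widehat\psi(t)\big|^2e^{it(u_n-u_m)}\,dt .
\]
We multiply by $a_n\overline{a_m}\langle x_n,x_m\rangle$ and sum over $n$ and $m$. As $|\widehat\psi|^2$ is even, \eqref{eqTaylor} yields
\begin{equation}\label{eqaverage}
\int\big\Vert Tb^{(s)}\big\Vert^2ds=\frac{1}{2\pi}\int\big|\widehat\psi(t)\big|^2F(it)\,dt\le L\norm{Ta}^2+\frac{2M}{\theta^2L}.
\end{equation}

To bound the left-hand side from below, let
\[
E_s:=\{n\in\cN_0\cap\supp(a):s\le u_n\le s+1\}.
\]
For $n\in E_s$ we have $b^{(s)}_n=a_n$ and $e^s\le\abs{a_n}\le e^{s+1}$. Thus, by \eqref{eqW},
\[
\sum_{n\in E_s}\abs{a_n}^2\le e^2e^{2s}\abs{E_s}\le e^2\big\Vert b^{(s)}\big\Vert_{2,\infty}^2\le e^2W^2\big\Vert Tb^{(s)}\big\Vert^2 .
\]
Each $n\in\cN_0\cap\supp(a)$ belongs to $E_s$ for $s$ in an interval of length $1$. Integrating in $s$ and using \eqref{eqaverage}, we obtain \eqref{eqkey}.
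\end{proof}

The case of constant weights is our first theorem. The \emph{Gram matrix} of $\XB$ is the matrix $(\langle x_n,x_m\rangle)_{m,n\in\cN}$.

\begin{theorem}\label{theoremGram}\label{thmGram}
Let $\XB$ be a system in $\HH$ whose Gram matrix is bounded on $\ell_p(\cN)$ for some $1\le p\le\infty$, $p\neq2$. The following are equivalent.
\begin{enumerate}[\rm (i)]
\item $\XB$ is a Riesz sequence.
\item $\XB$ is quasi-greedy.
\item $\XB$ is truncation quasi-greedy.
\item $\XB$ satisfies \eqref{eqW} for some $W$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lemmaknown}, only (iv)$\Rightarrow$(i) needs proof. The Gram matrix is Hermitian, so we may assume that $p<2$. Then \eqref{eqGram} holds with $w_n=1$ for all $n$, and Lemma~\ref{lemmakey} gives the upper estimate. Taking $L:=\max\{3,4e^2W^2M\theta^{-2}\}$ in \eqref{eqkey}, we get
\[
\norm{a}_2^2\le2e^2W^2L\norm{Ta}^2 .\qedhere
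\]
\end{proof}

\begin{remark}
Theorem~\ref{thmGram} is false for $p=2$. Let $(y_j)$ be the trigonometric system, in its natural order, in $L_2((-\pi,\pi),\abs{t}^{1/2}dt)$. By \cite{Bab} it is a Schauder basis, and it satisfies an upper but not a lower $\ell_2$ estimate. Let $(v_j)$ be the normalized characteristic functions in $\ell_2$ of consecutive blocks of lengths $2^j$, and let $Q$ be the orthogonal projection onto the complement of their span. By the construction in \cite{DKK} (see also \cite{AADK}), the unit vectors are quasi-greedy for the Hilbertian norm
\[
\Big(\norm{Qa}_2^2+\Big\Vert\sum_j\langle a,v_j\rangle y_j\Big\Vert^2\Big)^{1/2}.
\]
This norm is dominated by the $\ell_2$ norm, but it is not equivalent to it.
\end{remark}

We now turn to exponentials. When the imaginary parts of the frequencies are unbounded, we cannot count on the Gram matrix being bounded on $\ell_p$. The next lemma provides a weighted substitute, and it shows that the frequencies at which the weight is needed form a Riesz sequence by themselves. It is convenient to rescale the system, setting for $t\in I$
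\begin{equation}\label{eqrescaled}
x_\lambda(t):=\begin{cases}
(1+\abs{\im\lambda})^{1/2}\,e^{i\lambda(t+1)}&\text{if }\im\lambda\ge0;\\
(1+\abs{\im\lambda})^{1/2}\,e^{i\lambda(t-1)}&\text{if }\im\lambda<0.
\end{cases}
\end{equation}
The $L_2(I)$ norms of these functions are bounded above and below. Hence, passing from $\EB_2(\Lambda)$ to $(x_\lambda)_{\lambda\in\Lambda}$ does not affect uniform minimality, the Riesz property, or the validity of \eqref{eqW} for some $W$.

\begin{lemma}\label{lemmaexp}
Suppose that the system $(x_\lambda)_{\lambda\in\Lambda}$ given by \eqref{eqrescaled} is uniformly minimal in $L_2(I)$. Then there is $H>0$ with the following properties.
\begin{enumerate}[\rm (i)]
\item\label{ehigh} $\norm{b}_2\le C\norm{Tb}$ whenever $b$ is supported on $\{\lambda\in\Lambda:\abs{\im\lambda}>H\}$.
\item\label{eGram} Let $w_\lambda:=1$ if $\abs{\im\lambda}\le H$, and $w_\lambda:=(1+\abs{\im\lambda})^{1/2}$ otherwise. Then for each $1<p<2$ there is $M$ such that \eqref{eqGram} holds.
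\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda_+:=\{\lambda\in\Lambda:\im\lambda\ge0\}$ and $\Lambda_-:=\Lambda\setminus\Lambda_+$. The reflection $t\mapsto-t$ takes $x_\lambda$ to $x_{-\lambda}$ for $\lambda\in\Lambda_-$, so each estimate for $\Lambda_+$ has a symmetric counterpart for $\Lambda_-$.

Define a bounded operator $J:L_2(0,\infty)\to L_2(I)$ by
\[
Jg(t):=2^{-1/2}e^{t+1}g(t+1).
\]
We have $Jh_{\lambda+i}=x_\lambda$ for $\lambda\in\Lambda_+$. It follows that $(h_{\lambda+i})_{\lambda\in\Lambda_+}$ is uniformly minimal, so Theorem~\ref{thmCarleson} applies to $\Gamma=\Lambda_++i$. For $b$ supported on $\Lambda_+$, write $g_b:=\sum_\lambda b_\lambda h_{\lambda+i}$. Then $Tb=Jg_b$, and $c\norm{b}_2\le\norm{g_b}\le C\norm{b}_2$.

\ref{ehigh} Suppose that $b$ is supported on $\{\lambda\in\Lambda:\im\lambda>H\}$. Since $h_\mu(s+1)=e^{i\mu}h_\mu(s)$ and $\abs{e^{i\mu}}=e^{-\im\mu}$, the upper Riesz estimate gives
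\[
\norm{g_b}_{L_2(1,\infty)}\le Ce^{-H}\norm{b}_2 .
\]
Therefore, with constants that do not depend on $H$,
\[
\norm{Tb}_{L_2(-1,0)}\ge(c-Ce^{-H})\norm{b}_2\qquad\text{and}\qquad\norm{Tb}_{L_2(0,1)}\le Ce^{-H}\norm{b}_2 .
\]
For frequencies with $\im\lambda<-H$, the same estimates hold with the two halves of $I$ interchanged. Given $b$ as in \ref{ehigh}, let $b_\pm:=b\chi_{\Lambda_\pm}$. Then
\[
2\norm{Tb}\ge\norm{Tb}_{L_2(-1,0)}+\norm{Tb}_{L_2(0,1)}\ge(c-Ce^{-H})\big(\norm{b_+}_2+\norm{b_-}_2\big),
\]
and it suffices to fix $H$ large enough.

\ref{eGram} We extend functions by zero to $\RR$. By the theorems of Plancherel and H\"older, it is enough to prove that for each $1<r<\infty$,
\begin{equation}\label{eqFourier}
\big\Vert\widehat{Tb}\big\Vert_{L_r(\RR)}\le C\norm{b}_{r,w}\qquad\forall b,
\end{equation}
and we may assume that $b$ is supported on $\Lambda_+$. Writing $\mu=\lambda+i$, we have
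\[
\widehat{g_b}(\xi)=\sum_\lambda b_\lambda\frac{(2\im\mu)^{1/2}}{i(\xi-\mu)}.
\]
Let $\varphi\in L_{r'}(\RR)$, and set $\Phi(z):=\int\varphi(\xi)(\xi-z)^{-1}d\xi$ for $z\in\CC_+$. By M.~Riesz's theorem, $\norm{\Phi}_{H^{r'}}\le C\norm{\varphi}_{r'}$. H\"older's inequality and Theorem~\ref{thmCarleson} now give
\begin{align*}
\abs{\int\widehat{g_b}\,\varphi}&\le\sum_\lambda\abs{b_\lambda}(2\im\mu)^{1/2}\abs{\Phi(\mu)}\\
&\le C\Big(\sum_\lambda\abs{b_\lambda}^r(\im\mu)^{1-r/2}\Big)^{1/r}\Big(\sum_\lambda\im\mu\,\abs{\Phi(\mu)}^{r'}\Big)^{1/r'}\\
&\le C\norm{b}_{r,w}\norm{\varphi}_{r'},
\end{align*}
because $w_\lambda^2\le\im\mu\le(1+H)w_\lambda^2$. Thus, $\norm{\widehat{g_b}}_r\le C\norm{b}_{r,w}$. Finally, $Tb$ is a translate of the product of $g_b$ and the function $2^{-1/2}e^s\chi_{(0,2)}(s)$. This function has bounded variation, so it is a Fourier multiplier on $L_r(\RR)$, and \eqref{eqFourier} follows.
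\end{proof}

We can now answer the question for $p=2$.

\begin{theorem}\label{thmL2}
Let $\Lambda\subset\CC$ be countable. The following are equivalent.
\begin{enumerate}[\rm (i)]
\item $\EB_2(\Lambda)$ is a Riesz sequence in $L_2(I)$.
\item $\EB_2(\Lambda)$ is quasi-greedy.
\item $\EB_2(\Lambda)$ is truncation quasi-greedy.
\item There is $W>0$ such that $\norm{a}_{2,\infty}\le W\norm{\sum_\lambda a_\lambda e_\lambda}_{L_2(I)}$ for all $a$.
\end{enumerate}
\end{theorem}

\begin{proof}
As before, it suffices to prove (iv)$\Rightarrow$(i), and we may work with the system \eqref{eqrescaled}. It is uniformly minimal, since $\norm{a}_\infty\le\norm{a}_{2,\infty}$. Take $H$ and $w$ from Lemma~\ref{lemmaexp}, and apply Lemma~\ref{lemmakey} with $p=4/3$. We obtain the upper estimate $\norm{Ta}\le C\norm{a}_2$.

Now write $a=a'+a''$, where $a'$ is the restriction of $a$ to the set of frequencies with $\abs{\im\lambda}\le H$. This set is $\cN_0$, so by \eqref{eqkey},
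\[
\norm{a'}_2^2\le C\big(L\norm{Ta}^2+L^{-1}\norm{a}_2^2\big)\qquad\forall L\ge3 .
\]
On the other hand, Lemma~\ref{lemmaexp}\ref{ehigh} and the upper estimate give
\[
\norm{a''}_2\le C\norm{Ta''}\le C\big(\norm{Ta}+\norm{a'}_2\big).
\]
Combining both inequalities, we get
\[
\norm{a}_2^2\le C\big(L\norm{Ta}^2+L^{-1}\norm{a}_2^2\big)\qquad\forall L\ge3,
\]
where $C$ depends neither on $a$ nor on $L$. For $L=\max\{3,2C\}$, this is the lower estimate.
\end{proof}

For $p\neq2$, lacunary sequences of integers give unconditional systems in $L_p(I)$, so a negative result must use completeness. We will do so by testing the expansion against smooth functions, for which it converges absolutely. This device is close to the one used by Olson and Zalik \cite{OZ} for systems of translates.

\begin{theorem}\label{thmLp}
Let $1\le p<\infty$, $p\neq2$, and let $\Lambda\subset\CC$ be countable. If $\EB_p(\Lambda)$ is truncation quasi-greedy, then it is not complete in $L_p(I)$. In particular, $L_p(I)$ has no quasi-greedy basis of exponentials.
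\end{theorem}

\begin{proof}
Suppose that $\EB_p(\Lambda)$ is truncation quasi-greedy and complete. By Lemma~\ref{lemmaknown}\ref{kUM}, the biorthogonal functionals $e_\lambda^*$ are uniformly bounded on $L_p(I)$.

If $\lambda\neq\mu$ are in $\Lambda$, the function $e_\lambda(t)e^{i(\mu-\lambda)t}$ is a multiple of $e_\mu$, and its distance to $e_\lambda$ is at most $e^{\abs{\mu-\lambda}}-1$. Hence, $\Lambda$ is separated, and there is $C$ such that
\begin{equation}\label{eqsep}
\text{every unit square contains at most $C$ points of $\Lambda$.}
\end{equation}

Fix a real function $\varphi\in C^\infty(\RR)$ supported in $(-1/2,1/2)$, with $\int\varphi^2=1$. For $\xi\in\RR$ and a positive integer $R$, set
\[
g(t)=g_{\xi,R}(t):=\varphi(Rt)e^{i\xi t}.
\]
Integration by parts gives $\abs{\int\varphi(t)e^{izt}dt}\le Ce^{\abs{\im z}/2}(1+\abs{z})^{-2}$ for all $z\in\CC$. Also, $\norm{e^{i\lambda\,\cdot}}_{L_p(I)}\ge ce^{3\abs{\im\lambda}/4}$. It follows that
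\begin{equation}\label{eqdecay}
\abs{\int_Ie_\lambda\,\overline{g}}\le\frac{C}{R}\Big(1+\frac{\abs{\re\lambda-\xi}}{R}\Big)^{-2}e^{-\abs{\im\lambda}/4}.
\end{equation}
By \eqref{eqsep}, these numbers are summable over $\Lambda$. Thus, both sides of the identity
\[
\int_If\,\overline{g}=\sum_{\lambda\in\Lambda}e_\lambda^*(f)\int_Ie_\lambda\,\overline{g}
\]
are continuous in $f\in L_p(I)$. The identity holds on the span of the system, so it holds for every $f$. Taking $f=g$ and using \eqref{eqdecay}, we get
\begin{equation}\label{eqtest}
1\le C\sum_{\lambda\in\Lambda}\abs{e_\lambda^*(g_{\xi,R})}\Big(1+\frac{\abs{\re\lambda-\xi}}{R}\Big)^{-2}e^{-\abs{\im\lambda}/4},
\end{equation}
where $C$ does not depend on $\xi$ or $R$. Note also that $\norm{g_{\xi,R}}_p\le CR^{-1/p}$.

Assume first that $p<2$. By Lemma~\ref{lemmaknown}\ref{kW}, the $k$-th largest modulus of the entries of $a$ is at most $Wk^{-1/2}\norm{Ta}$. By density, for every finite $E\subset\Lambda$,
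\[
\sum_{\lambda\in E}\abs{e_\lambda^*(f)}\le2W\abs{E}^{1/2}\norm{f}_p\qquad\forall f\in L_p(I).
\]
We take $\xi=0$ and split the sum in \eqref{eqtest} according to the rectangles $[jR,(j+1)R)+i[k,k+1)$, with $j,k\in\ZZ$. Each of them contains at most $CR$ points of $\Lambda$, so
\[
1\le CR^{1/2}R^{-1/p}\sum_{j,k\in\ZZ}(1+\abs{j})^{-2}e^{-\abs{k}/4}\le CR^{1/2-1/p}.
\]
This is false for large $R$.

Assume now that $p>2$, and take $R=1$ in \eqref{eqtest}. The numbers $e_\lambda^*(g_{\xi,1})$ are uniformly bounded. By \eqref{eqsep}, there is $D\ge1$, independent of $\xi$, such that the terms with $\abs{\lambda-\xi}>D$ contribute less than $1$ to the right-hand side. Hence, every real number is within distance $D$ of $\Lambda$. Given a positive integer $m$, choose $\lambda_k\in\Lambda$ with $\abs{\lambda_k-3Dk}\le D$ for $1\le k\le m$. These points are distinct, $\abs{\re\lambda_k}\le4Dm$ and $\abs{\im\lambda_k}\le D$. Therefore, $\re e_{\lambda_k}(t)\ge c$ for $\abs{t}\le(4Dm)^{-1}$, with $c$ independent of $k$ and $m$. Since $L_p$ has type $2$, Lemma~\ref{lemmaknown}\ref{kUCC} yields
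\[
cm^{1-1/p}\le\Big\Vert\sum_{k=1}^me_{\lambda_k}\Big\Vert_p\le C\rho(\{\lambda_1,\dots,\lambda_m\})\le Cm^{1/2}.
\]
This is false for large $m$, and the proof is complete.
\end{proof}

We close this section by stating both theorems in terms of the algorithm. As usual, ties between coefficients are broken by a fixed enumeration of $\Lambda$.

\begin{corollary}\label{corTGA}
Let $1\le p<\infty$, and suppose that $\EB_p(\Lambda)$ is complete in $L_p(I)$ and has biorthogonal functionals. Then the TGA converges to $f$ for every $f\in L_p(I)$ if and only if $p=2$ and $\EB_2(\Lambda)$ is a Riesz basis.
\end{corollary}

\begin{proof}
If the algorithm always converges, then the coefficients of each $f$ are bounded and determine $f$. By the uniform boundedness principle, the biorthogonal functionals are uniformly bounded, and by \cite[Theorem 1]{Wo} the system is quasi-greedy. Now Theorems~\ref{thmLp} and~\ref{thmL2} apply. The converse holds because Riesz bases are unconditional.
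\end{proof}

In particular, the TGA diverges for some function with respect to any conditional Schauder basis of exponentials, such as the one in \cite{Sem}.

\section{Some remarks on other systems}\label{secremarks}

Theorem~\ref{thmGram} uses no group structure on the index set, so it applies to other irregular systems. We first consider exponentials in several variables, with real frequencies.

\begin{proposition}\label{propweights}
Let $v\ge0$ be a nonzero, bounded, compactly supported function on $\RR^d$ that is a Fourier multiplier on $L_p(\RR^d)$ for some $1\le p<2$, and let $\Lambda\subset\RR^d$ be countable. If $(e^{i\lambda\cdot t})_{\lambda\in\Lambda}$ is truncation quasi-greedy in $L_2(v\,dt)$, then it is a Riesz sequence. In particular, this holds in $L_2(S)$ when $S$ is a finite union of convex polytopes with nonempty interior.
\end{proposition}

\begin{proof}
The system is uniformly minimal, so $\Lambda$ is separated, as in the proof of Theorem~\ref{thmLp}. Choose a smooth, compactly supported function $\eta$ that equals $1$ on the support of $v$. The Fourier transform of $\eta\,Ta$ is $\sum_\lambda a_\lambda\widehat\eta(\cdot-\lambda)$. Its $L_r$ norm is at most $C\norm{a}_r$ for $r=1$ and $r=\infty$, and hence for all $1\le r\le\infty$. By Plancherel's theorem and the hypothesis on $v$,
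\[
\abs{\int v\,Ta\,\overline{Tb}}\le C\big\Vert\widehat{v\eta\,Ta}\big\Vert_p\big\Vert\widehat{\eta\,Tb}\big\Vert_{p'}\le C\norm{a}_p\norm{b}_{p'},
\]
so Theorem~\ref{thmGram} applies. For the last assertion, note that $\chi_S$ is a polynomial in characteristic functions of half-spaces, which are multipliers on $L_p$ for $1<p<\infty$.
\end{proof}

Proposition~\ref{propweights} does not cover the disc, whose characteristic function is a multiplier only on $L_2$ \cite{Fef}. We do not know whether every quasi-greedy system of exponentials on the disc is a Riesz sequence.

Next, we consider subsets of orbits of group representations. The group need not be abelian, amenable or unimodular.

\begin{proposition}\label{propcoherent}
Let $\pi$ be a unitary representation, possibly projective, of a locally compact group $G$ on $\HH$. Let $g\in\HH$ be a unit vector such that $\omega(x):=\abs{\langle g,\pi(x)g\rangle}$ is continuous. Suppose that, for some open neighborhood $U$ of the identity, the function
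\[
\Omega(x):=\sup_{u\in U}\omega(xu)
\]
is integrable with respect to the left Haar measure $m$. Then for every countable $\Lambda\subset G$, the system $(\pi(\lambda)g)_{\lambda\in\Lambda}$ is truncation quasi-greedy if and only if it is a Riesz sequence.
\end{proposition}

\begin{proof}
Suppose that the system is truncation quasi-greedy. The squared distance from $\pi(\lambda)g$ to the span of $\pi(\mu)g$ is $1-\omega(\lambda^{-1}\mu)^2$. By uniform minimality and the continuity of $\omega$, there is a symmetric, relatively compact, open neighborhood $V\subset U$ of the identity such that the sets $\mu V$, $\mu\in\Lambda$, are pairwise disjoint. If $x\in\lambda^{-1}\mu V$, then $\omega(\lambda^{-1}\mu)\le\Omega(x)$. Hence, for each $\lambda\in\Lambda$,
\[
\sum_{\mu\in\Lambda}\abs{\langle\pi(\lambda)g,\pi(\mu)g\rangle}\le\frac{1}{m(V)}\sum_{\mu\in\Lambda}\int_{\lambda^{-1}\mu V}\Omega\,dm\le\frac{1}{m(V)}\int_G\Omega\,dm .
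\]
Thus, the Gram matrix is bounded on $\ell_1$, and Theorem~\ref{thmGram} applies. The converse is clear.
\end{proof}

For the affine group, the hypotheses hold when $g$ is a Schwartz function all of whose moments vanish, because its matrix coefficient then decays faster than every power. Therefore, a normalized system of translations and dilations of such a wavelet, over an arbitrary set of parameters, is quasi-greedy only if it is a Riesz sequence.

For time-frequency shifts, the hypotheses hold when $g$ is in the Feichtinger algebra $M^1(\RR^d)$ \cite[Proposition 12.1.11]{Gro}. Ascensi, Feichtinger and Kaiblinger \cite{AFK} proved that no such window generates a Riesz basis of $L_2(\RR^d)$ over any set of time-frequency shifts. Thus, their Balian--Low theorem extends to the thresholding algorithm.

\begin{corollary}
Let $0\neq g\in M^1(\RR^d)$, and let $\Lambda\subset\RR^{2d}$ be countable. If the Gabor system $\big(e^{2\pi i\xi\cdot t}g(t-x)\big)_{(x,\xi)\in\Lambda}$ is truncation quasi-greedy, then it is a Riesz sequence and it is not complete in $L_2(\RR^d)$.
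\end{corollary}

\end{document}
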